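\documentclass[prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\be}{\bm{\epsilon}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\V}[1]{{\bf #1}}
\newcommand{\U}[1]{\hat{\bf #1}}

\begin{document}

\title{Exotic Meson Decays to All Orders in the Quark Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the spin structure of the relativistic constituent gluon model
exactly at decay threshold. The Wigner rotations of the initial quarks
combine with those in the pair creation vertex and drop out for spin singlet
mesons, so the spin singlet selection rule holds there to all orders in
$v/c$. The amplitudes of the lightest hybrids to decay into a pion and a
$P$-wave meson are obtained in closed form, and they satisfy exactly one
linear sum rule. For the exotic $\pi_1$, the familiar ratio
$b_1\pi:f_1\pi=4$ becomes a strict lower bound, valid for a wide class of
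wave functions and any non-increasing running quark mass. The bound is
sharp. For massless quarks with oscillator wave functions the ratio is at
least 16. We also treat unequal quark masses and, at order $v^2$, non-zero
decay momentum.
\end{abstract}

\maketitle

\section{Introduction}

The identification of the $J^{PC}=1^{-+}$ meson $\pi_1(1600)$ as a hybrid
depends largely on its pattern of strong decays. Constituent
gluon~\cite{early} and flux tube~\cite{IKP,CP} models favor final states with
one $S$-wave and one $P$-wave meson~\cite{Page}. Within these $S+P$ modes,
non-relativistic spin algebra gives predictions that are independent of the
radial wave functions. A spin singlet hybrid cannot decay into two spin
singlet mesons. The $S$-wave amplitudes of the lightest hybrids into a pion
and a $P$-wave meson are all multiples of one overlap integral. In particular
$\pi_1\to b_1\pi$ exceeds $\pi_1\to f_1\pi$ by a factor of four, apart from
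phase space. Burns, Close and Thomas traced these rules to the factorization
of spin and space in the creation of a spin triplet pair~\cite{BC,BCT,Burns}.
Recent Coulomb gauge calculations also use a non-relativistic
vertex~\cite{Farina}.

The factor of four is now being tested. The first lattice calculation, made
at threshold, was consistent with it~\cite{MM,BC}. Later ones suggest a larger
value. Ref.~\cite{Woss} finds widths of $139$--$529$~MeV for $b_1\pi$ and
$0$--$24$~MeV for $f_1\pi$, and Ref.~\cite{Liang} finds $325(75)$~MeV and
$O(10)$~MeV. COMPASS has reported both decays~\cite{COMPASS}.

Light quarks move at a sizable fraction of the speed of light, and then spin
and space do not factorize. Poplawski, Szczepaniak and
Londergan~\cite{PSL,thesis} introduced Wigner rotations and the complete Dirac
vertex into the Coulomb gauge model. By numerical integration with Gaussian
wave functions they found significant corrections, with the $S+P$ modes still
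dominant. Relativistic effects have also been examined on the light
front~\cite{LF}, and the complete vertex has been used to lift a spin
recoupling zero of the pseudoscalar hybrid~\cite{ZWQ}. Burns and Close
remarked that a gluon vertex with spin flip need not give the factor of
four~\cite{BC}. To our knowledge it has not been determined which of the above
rules survive relativity, or in which direction the others change.

We answer these questions in the model of Ref.~\cite{PSL}, extended to allow a
running quark mass. We work mainly at threshold, where the $S$-wave couplings
are defined and where Refs.~\cite{MM,Liang} compute them directly. No
expansion in velocity is needed there. Section~II gives the wave functions.
In Section~III we derive the exact amplitudes, the sum rule and the bounds.
Section~IV deals with unequal masses and non-zero decay momentum, and
Section~V contains our conclusions. The spin algebra is in the Appendix.

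\section{Meson and hybrid wave functions}

\subsection{Moving $Q\bar Q$ pairs}

A quark of momentum $\V k$ has mass $m_k=m(|\V k|)>0$ and energy
$E_k=(\V k^2+m_k^2)^{1/2}$. Ref.~\cite{PSL} takes $m$ constant, whereas the
Coulomb gauge gap equation gives a decreasing function~\cite{AD}. Until
Section~IV all quarks have the same mass function. The spinors are
\begin{equation}
u\propto\begin{pmatrix}1\\ \bs\cdot\bx_k\end{pmatrix},\quad
v\propto\begin{pmatrix}\bs\cdot\bx_k\\ 1\end{pmatrix},\quad
\bx_k=\frac{\V k}{E_k+m_k},
\label{spinors}
\end{equation}
with $u^\dagger u=v^\dagger v=1$. For any two velocities we define the $SU(2)$
matrix
\begin{equation}
D(a,b)=\frac{1-(\bs\cdot\bx_a)(\bs\cdot\bx_b)}
{\sqrt{(1-\bx_a\cdot\bx_b)^2+|\bx_a\times\bx_b|^2}}=D(b,a)^{-1}.
\label{D}
\end{equation}

Consider a quark of momentum $\V p$ and an antiquark of momentum $\V l$. Let
$M$ be their invariant mass, and let $U$ label their rest frame, with
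$\bx_U=(\V p+\V l)/(E_p+E_l+M)$. The spins are coupled in that frame and then
boosted as for free particles~\cite{BT,PSL}. As a $2\times2$ matrix the spin
wave function is (Appendix~A)
\begin{equation}
\Psi=D(p,U)\,\Sigma\,D(U,l),
\label{pair}
\end{equation}
where $\Sigma=1$ for a singlet and $\Sigma=\bs\cdot\V h$ for a triplet of
polarization $\V h$. We use real polarization vectors and tensors.

For a meson at rest both $D$ matrices equal one. The pion has $\Sigma=1$ and
radial function $\phi_\pi$. The $P$-wave mesons have radial function $\phi_P$
and
\begin{equation}
\Sigma(^1P_1)=\U l\cdot\V e,\qquad
\Sigma(^3P_J)=\sigma^i\,\hat l^j\,t_J^{ij}.
\label{Pwave}
\end{equation}
Here $\V e$ is the meson polarization, $t_0^{ij}=\delta^{ij}/\sqrt3$,
$t_1^{ij}=\varepsilon^{ijk}e^k/\sqrt2$, and $t_2$ is symmetric, traceless and
of unit norm. Isoscalar mesons are taken to be $(u\bar u+d\bar d)/\sqrt2$.

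\subsection{The lightest $Q\bar Qg$ states}

In a hybrid at rest the gluon has momentum $\V Q=-(\V p+\V l)$ and transverse
polarization $\be$. We put $\U z=-\U Q$. The lightest hybrids contain a
chromomagnetic gluon with $J^{PC}=1^{+-}$~\cite{TE}, which enters through the
axial vector $\V g=\U z\times\be$. Their spin wave functions are given by
Eq.~(\ref{pair}) with
\begin{equation}
\Sigma_H(1^{--})=\V g\cdot\V e,\qquad
\Sigma_H(J^{-+})=\sigma^ig^j\,t_J^{ij},
\label{hybrid}
\end{equation}
for $J=0,1,2$. The exotic member is proportional to the combination
$\zeta_{(0)}-\zeta_{(1)}$ of two states that Ref.~\cite{PSL} treats
separately.

The hybrid radial function depends on $|\V p|$, $|\V l|$ and $|\V Q|$, and
charge conjugation makes it symmetric under $\V p\leftrightarrow\V l$. We
assume that it is common to the four hybrids, just as $\phi_P$ is common to
the $P$-wave mesons. All radial functions are taken to be positive, as for
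nodeless ground states, and to give convergent overlaps. They are otherwise
arbitrary.

\section{Hybrid decays at threshold}

\subsection{The relativistic vertex}

The gluon creates a quark of momentum $\V r$ and an antiquark of momentum
$\V k$, with $\V r+\V k=\V Q$. Meson $A$ is formed from $(\V p,\V k)$ and has
momentum $\V P$. Meson $B$ is formed from $(\V r,\V l)$. The spin factor is
\begin{equation}
{\cal S}=\tfrac12{\rm Tr}\,[\Psi_A^\dagger\Psi_H\Psi_B^\dagger V],\qquad
V=u^\dagger(\V r)\,\bm\alpha\cdot\be\,v(\V k).
\label{trace}
\end{equation}
By Eq.~(\ref{spinors}), $V$ is proportional to
$\bs\cdot\be+(\bs\cdot\bx_r)(\bs\cdot\be)(\bs\cdot\bx_k)$, and it is unchanged
when both momenta are reversed.

The vertex can itself be written in the form (\ref{pair}). The boost to the
rest frame $G$ of the created pair is along $\V Q$, so it leaves the
four-vector $(0,\be)$ unchanged. Evaluating the current in that frame, we find
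(Appendix~A)
\begin{align}
V&=K\,D(r,G)\,\bs\cdot\be'\,D(G,k),\label{vertex}\\
\be'&=\be-\delta\,\U q\,(\U q\cdot\be),\qquad
\delta=1-\frac{m_r+m_k}{M},\label{delta}\\
K&=\sqrt{\frac{M^2-(m_r-m_k)^2}{4E_rE_k}}.\label{K}
\end{align}
Here $M$ and $\V q$ are the invariant mass and the rest frame momentum of the
created pair. The parameter $\delta$ runs from $0$ for slow quarks to $1$ for
massless ones.

At threshold $\V P=0$, so that $\V r=-\V l$ and $\V k=-\V p$. The created pair
is then the mirror image of the initial pair, and
$V=K D(l,U)\,\bs\cdot\be'\,D(U,p)$. The quantities $M$, $\U q$ and $\delta$
may now be computed from $\V p$ and $\V l$. Substitution in Eq.~(\ref{trace})
gives the identity on which the rest of this section is based,
\begin{align}
{\cal S}&=\tfrac12K\,{\rm Tr}\,
[\tilde\Sigma_A\,\Sigma_H\,\tilde\Sigma_B\,\bs\cdot\be'],\label{master}\\
\tilde\Sigma_A&=D(U,p)\Sigma_AD(p,U),\quad
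\tilde\Sigma_B=D(U,l)\Sigma_BD(l,U).\nonumber
\end{align}
The Wigner rotations act only by conjugation on the spins of the final mesons,
and they have no effect on a singlet.

If all three states are singlets, Eq.~(\ref{master}) is proportional to
${\rm Tr}\,\bs\cdot\be'=0$. \emph{The spin singlet selection rule is therefore
exact at threshold, to all orders in the quark velocity.} The integrand
vanishes pointwise, so this holds for any orbital wave functions of the quarks
and the gluon. For example, the $1^{--}$ hybrid has no threshold coupling to
$h_1\pi$.

\subsection{Decays into a pion and a $P$-wave meson}

Let $A$ be the pion. Choose $\U x$ along the part of $\V l$ transverse to
$\U z$, and let $\eta$ be the rapidity of the initial pair, so that
$|\V Q|=M\sinh\eta$. In the pair frame the antiquark has momentum $q\,\U q$ at
polar angle $\theta$, and the two energies are $E_l^*$ and $E_p^*$. Then
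\begin{align}
\V l&=q\,\U q+d_l\,\U z,\qquad \V p=-q\,\U q+d_p\,\U z,\nonumber\\
d_{l,p}&=E^*_{l,p}\sinh\eta\pm q\cos\theta\,(\cosh\eta-1)>0.
\label{lab}
\end{align}
Conjugation by $D(U,l)$ is a rotation $O$ about $\U y$. Appendix~A shows that
\begin{align}
|\V l|\,O\U l&=m_l\sinh\eta\;\U z\nonumber\\
&\quad+[q\cosh\eta+(E_l^*-m_l)\sinh\eta\cos\theta]\,\U q .
\label{Ol}
\end{align}
Let $\chi$ and $\psi$ be the polar angles of $\U l$ and $O\U l$. The $z$
components of Eqs.~(\ref{lab}) and (\ref{Ol}) give
\begin{equation}
\cos\chi-\cos\psi=\frac{(E_l^*-m_l)\sinh\eta\,\sin^2\theta}{|\V l|}.
\label{diff}
\end{equation}
Both coefficients in Eq.~(\ref{Ol}) are positive, so $O\U l$ lies between
$\U z$ and $\U q$. Except for collinear momenta we thus have
\begin{equation}
0<\chi<\psi<\theta<\pi .
\label{order}
\end{equation}

The spin sums are carried out in Appendix~B. For an isovector hybrid the
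amplitude in channel $i$ is $n_iI_i$, up to a phase and a common constant,
where
\begin{equation}
I_i=\int d^3p\,d^3l\;W\,\phi_\pi(|\V p|)\,\phi_P(|\V l|)\,\alpha_i .
\label{I}
\end{equation}
The weight $W$ contains $K$, the hybrid radial function and the gluon
normalization. It is positive and symmetric in $\V p$ and $\V l$.
Table~\ref{tab} gives $n_i$ and $\alpha_i$ in terms of
\begin{align}
T(\gamma)&=\cos\gamma-\delta\sin\theta\sin(\theta-\gamma)\nonumber\\
&=(1-\delta)\cos\gamma+\delta\cos\theta\cos(\theta-\gamma).
\label{T}
\end{align}

\begin{table}
\begin{tabular}{|l|c|c|l|}
\hline
Decay & $i$ & $n_i$ & $\alpha_i$\\
\hline\hline
$1^{-+}\to b_1\pi$ & $b$ & 2 & $\cos\chi+T(\chi)$\\
$1^{-+}\to f_1\pi$ & $f$ & 1 & $\cos\psi+T(\chi)$\\
$1^{--}\to a_1\pi$ & $v$ & 2 & $\cos\chi+T(\psi)$\\
$0^{-+}\to f_0\pi$ & $0$ & 2 & $\cos\psi+T(\psi)$\\
$2^{-+}\to f_2\pi$ & $2$ & 1 & $\frac15[6\cos(2\chi-\psi)-\cos\psi$\\
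 & & & $\quad+\,3T(\chi)+2T(\psi)]$\\
$1^{--}\to h_1\pi$ & & & $0$\\
\hline
\end{tabular}
\caption{\label{tab} Exact threshold kernels for isovector hybrids. The
factors $n_i$ include the sum over charge states.}
\end{table}

For slow quarks $\delta\to0$ and $\psi\to\chi$. All five kernels then tend to
$2\cos\chi$, and the known common overlap~\cite{CP,BC} is recovered. In
general the ratio of the squared $b_1\pi$ and $f_1\pi$ amplitudes is
\begin{equation}
{\cal R}=4\,I_b^2/I_f^2 .
\end{equation}

\subsection{A sum rule and a lower bound}

Table~\ref{tab} shows that
$\alpha_b-\alpha_f=\alpha_v-\alpha_0=\cos\chi-\cos\psi$, which is positive by
Eq.~(\ref{diff}). For every mass function and all positive radial functions we
therefore have
\begin{equation}
I_b-I_f=I_v-I_0>0 .
\label{sum}
\end{equation}

Of the four linear relations among the non-relativistic $I_i$, this is the
only one that survives. To see this, take $m$ constant. The radial functions
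can be concentrated near any given $|\V p|$, $|\V l|$ and $|\V Q|$, so a
relation that holds for all of them must hold for the kernels. After
eliminating $\alpha_0$ it reads
$k_b\alpha_b+k_f\alpha_f+k_v\alpha_v+k_2\alpha_2=0$. Let $q/m\to\infty$ at
fixed $\eta$ and fixed $\theta\neq\pi/2$. Then $\delta\to1$ and
$\psi\to\theta$, while $\chi$ covers $(0,\theta)$ as $\eta$ varies. The
functions $1$, $\cos\chi$, $\cos(\theta-\chi)$ and $\cos(2\chi-\theta)$ of
$\chi$ are linearly independent. Their coefficients give
$k_f+k_v=k_b+k_v=k_b+k_f=k_2=0$, so all the $k_i$ vanish.

Equation~(\ref{sum}) implies ${\cal R}>4$ whenever $I_f>0$. We now prove this
positivity under two conditions:
\begin{enumerate}
\item[(i)] $m(k)$ is non-increasing;
\item[(ii)] $\phi_P(k)/\phi_\pi(k)$ is non-decreasing.
\end{enumerate}
They are met by the choice $\phi_P\propto\phi_\pi$ of Ref.~\cite{PSL}, and by
oscillator functions with a common scale, for which $\phi_P\propto k\phi_\pi$.
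The result is
\begin{equation}
0<I_f<I_b,\qquad 0<I_0<I_v,\qquad {\cal R}>4 .
\label{bound}
\end{equation}

Both $\alpha_f$ and $\alpha_0$ have the form $\alpha=\cos\psi+T(\gamma)$, with
$\gamma=\chi$ or $\psi$. Let a bar denote the exchange
$\V p\leftrightarrow\V l$. It preserves $q$, $\eta$, $\delta$ and $W$, and
gives $\bar\theta=\pi-\theta$. With $w=\phi_\pi(|\V p|)\phi_P(|\V l|)$,
\begin{equation}
I=\int_{|\V l|>|\V p|}\!d^3p\,d^3l\;
W\,[(w-\bar w)\,\alpha+\bar w\,(\alpha+\bar\alpha)].
\label{split}
\end{equation}
In this region $w\ge\bar w$ by (ii). By (i), $m_l\le m_p$ and hence
$E_l^*\le E_p^*$. Since
\[
\V l^2-\V p^2=|\V Q|\,[2q\cos\theta\cosh\eta+(E_l^*-E_p^*)\sinh\eta],
\]
we also have $\cos\theta>0$. Equations~(\ref{order}) and (\ref{T}) then give
$\alpha>0$. It remains to examine
\begin{align}
\alpha+\bar\alpha={}&(\cos\psi+\cos\bar\psi)
+(1-\delta)(\cos\gamma+\cos\bar\gamma)\nonumber\\
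&+\delta\cos\theta\,[\cos(\theta-\gamma)-\cos(\bar\theta-\bar\gamma)].
\label{sym}
\end{align}
The first two terms are positive, because $\psi+\bar\psi$ and
$\gamma+\bar\gamma$ are smaller than $\theta+\bar\theta=\pi$. The last is
non-negative if $\cot(\theta-\gamma)\ge\cot(\bar\theta-\bar\gamma)$.

For $\gamma=\psi$, Eq.~(\ref{Ol}) gives
\[
\cot(\theta-\psi)=
\frac{q\cosh\eta+E_l^*\sinh\eta\cos\theta}{m_l\sinh\eta\sin\theta}.
\]
The exchange lowers the numerator below $q\cosh\eta$ and replaces $m_l$ by
$m_p\ge m_l$, so the inequality holds. For $\gamma=\chi$, Eq.~(\ref{lab})
gives $\cot(\theta-\chi)=(q/d_l+\cos\theta)/\sin\theta$. The inequality is then
equivalent to $q(d_l-d_p)\le2d_ld_p\cos\theta$. This follows from
\begin{align*}
d_l-d_p&\le2q\cos\theta\,(\cosh\eta-1),\\
d_ld_p&\ge q^2[\sinh^2\eta-(\cosh\eta-1)^2]\\
&=2q^2(\cosh\eta-1),
\end{align*}
where we used $q\le E_l^*\le E_p^*$. The integrand in Eq.~(\ref{split}) is
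thus positive, and together with Eq.~(\ref{sum}) this proves
Eq.~(\ref{bound}).

\subsection{Size of the relativistic effects}

Suppose that $\phi_P\propto k\phi_\pi$. The weight multiplying
$|\V l|\alpha_i$ is then symmetric, and $|\V l|\alpha_i$ can be averaged with
its exchanged value. We have $|\V l|\sin(\theta-\chi)=d_l\sin\theta$ and
$|\V l|\sin(\theta-\psi)=m_l\sinh\eta\sin\theta$, as well as
$d_l+d_p=|\V Q|$ and $m_l+m_p=(1-\delta)M$. In units of $|\V Q|/2$ the
averages are therefore
\begin{align*}
|\V l|\cos\chi&\to1,\\
|\V l|\cos\psi,\ \ |\V l|\,T(\chi)&\to1-\delta\sin^2\theta,\\
|\V l|\,T(\psi)&\to1-\delta(2-\delta)\sin^2\theta .
\end{align*}
Let $\langle\cdots\rangle$ denote the mean with the positive weight
$|\V Q|W\phi_\pi(|\V p|)\phi_\pi(|\V l|)$, and define
\[
X=\langle\delta\sin^2\theta\rangle,\qquad
Y=\langle\delta(2-\delta)\sin^2\theta\rangle .
\]
Then
\begin{align}
I_b&:I_v:I_f:I_0\nonumber\\
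&=(2-X):(2-Y):(2-2X):(2-X-Y).
\label{four}
\end{align}
Since $0<X<Y<\min(2X,1)$, these amplitudes are completely ordered,
$I_b>I_v>I_f>I_0>0$, and
\begin{equation}
{\cal R}=\left(\frac{2-X}{1-X}\right)^2 .
\label{RX}
\end{equation}

Now let $m$ be constant, so that $\delta=1-m/E^*$ with
$E^*=(q^2+m^2)^{1/2}$. Let the hybrid wave function, normalized with
$d^3q\,d^3Q$, be $\phi_H(q,|\V Q|)$. In the variables $\V p,\V l$ it acquires
a factor $(E_pE_l)^{-1/2}$ from the Jacobian, and $K$ supplies another. Since
$d^3p\,d^3l/(E_pE_l)=4\,d^3q\,d^3Q/(M^2\cosh\eta)$, the measure
$W\,d^3p\,d^3l$ is uniform in $\cos\theta$ at fixed $q$ and $|\V Q|$. The
remaining dependence on $\theta$ is in $\phi_\pi\phi_\pi$, through
\[
E_{l,p}=E^*\cosh\eta\pm q\sinh\eta\cos\theta .
\]
If $\ln\phi_\pi$ is a concave function of the energy, as it is for a Gaussian,
this product is even in $\cos\theta$ and non-increasing in $|\cos\theta|$. The
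mean of $\sin^2\theta$ at fixed $q$ and $|\V Q|$ is then at least $2/3$. Hence
$X\ge\frac23\langle\delta\rangle$ and
\begin{equation}
{\cal R}\ \ge\ 4\left(\frac{3-\langle\delta\rangle}
{3-2\langle\delta\rangle}\right)^2
\label{quant}
\end{equation}
for every positive $\phi_H$. Equality holds for $\phi_\pi=e^{-E/\Lambda}$. At
$\langle\delta\rangle=\frac13,\frac12,\frac23$ the right side is approximately
$5.2$, $6.25$ and $7.8$. In the massless limit it is $16$.

The constant in Eq.~(\ref{bound}) cannot be raised, and there is no upper
bound. Take $\phi_\pi=e^{-k^2/2\beta^2}$. Concentrating $\phi_H$ at $q\ll m$
gives $X\to0$. Concentrating it at $q\gg m$ and $q\sinh\eta\gg\beta$ gives
$X\to1$, because the angular weight is
$\exp(-q^2\sinh^2\eta\cos^2\theta/\beta^2)$. Positive combinations of the two
give every value of ${\cal R}$ in $(4,\infty)$.

We can also compare with a calculation that keeps the same radial functions
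but freezes the spinors, so that $D\to1$ and
$V\to m\,\bs\cdot\be/\sqrt{E_pE_l}$. Restoring the spinors multiplies the
averaged $b_1\pi$ and $f_1\pi$ integrands respectively by
\begin{align*}
&1+(E^*/m-1)\,(1-\tfrac12\sin^2\theta),\\
&1+(E^*/m-1)\cos^2\theta .
\end{align*}
Both amplitudes increase. This is the sign that Ref.~\cite{PSL} found
numerically on passing from its semi-relativistic to its relativistic widths.

\section{Other masses and momenta}

\subsection{Unequal quark masses}

Let the created quarks have a mass function $m'$ different from that of the
initial pair. We keep the labels $b$ and $f$ for the decays of the $1^{-+}$
hybrid into a pseudoscalar and a $^1P_1$ or $^3P_1$ meson. At threshold all
the rotations are about $\U y$. We write $D(U,l)=e^{-i\sigma_y\omega_l/2}$ and
$D(U,p)=e^{i\sigma_y\omega_p/2}$, where $\omega_l=\psi-\chi$ and
$\omega_p=\bar\psi-\bar\chi$ are positive. Primes denote the same angles for
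the created pair. With $\Sigma_A=1$, Eq.~(\ref{master}) still holds after the
replacement
\[
\bs\cdot\be'\to e^{i\sigma_y(\omega_l'-\omega_l)/2}\,\bs\cdot\be'\,
e^{i\sigma_y(\omega_p'-\omega_p)/2}.
\]

For $\be=\U x$ this only rotates $\be'$ in the $xz$ plane. Any vector in that
plane contributes equally to $\alpha_b$ and $\alpha_f$ (Appendix~B). For
$\be=\U y$ the vertex becomes $\sigma_y\cos\Delta+i\sin\Delta$, with
$2\Delta=\omega_l'+\omega_p'-\omega_l-\omega_p$. Its singlet part adds
\[
\sin\Delta\sum_{\V e}(\V g\times\V e)\cdot O(\U l\times\V e)
=-\sin\Delta\,(\sin\chi+\sin\psi)
\]
to $\alpha_f$, and nothing to $\alpha_b$. Therefore
\begin{align}
\alpha_b-\alpha_f&=\cos(\chi-\Delta)-\cos(\psi+\Delta)\nonumber\\
&=2\sin\frac{\chi+\psi}{2}\,\sin\frac{\omega_l'+\omega_p'-\omega_p}{2}.
\label{unequal}
\end{align}

Let $\vartheta$ be the angle between $\V p$ and $\V l$. The relation
$D(l,U)D(U,p)=D(l,p)$ gives
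\[
\tan\frac{\omega_l+\omega_p}{2}=
\frac{\xi_l\xi_p\sin\vartheta}{1-\xi_l\xi_p\cos\vartheta},
\]
which increases with $\xi_l\xi_p$. If $m'\le m$, it follows that
$\omega_p<\omega_l'+\omega_p'<\pi$, and Eq.~(\ref{unequal}) is positive. Thus
$I_b>I_f$ holds to all orders whenever the created quark is no heavier than the
initial one. This applies to $s\bar sg\to K\bar K_1$ and
$c\bar cg\to D\bar D_1$, before $^1P_1$--$^3P_1$ mixing.

\subsection{Non-zero decay momentum}

For $\V P\ne0$ we have only a result at order $v^2$. Take equal constant
masses and $\phi_P\propto k\phi_\pi$, and treat all momenta, including $\V P$,
as small compared with $m$. We write
\begin{align*}
\V p&=\tfrac12\V P+\V a,&\V k&=\tfrac12\V P-\V a,\\
\V r&=-\tfrac12\V P+\V b,&\V l&=-\tfrac12\V P-\V b,
\end{align*}
so that $\V Q=\V b-\V a$, and put $\V u=(\V a+\V b)/2$. Appendix~C gives the
ratio of the $S$-wave amplitudes at a common momentum $P$,
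\begin{equation}
\frac{I_f}{I_b}=1-\frac{\langle\V u_\perp\cdot(\V u_\perp-3\V P)\rangle}{4m^2}
+O(v^4).
\label{finite}
\end{equation}
Here $\V u_\perp$ is transverse to $\V Q$. With $E_g$ the gluon energy, the
weight is
\[
\frac{|\V Q|}{\sqrt{E_g}}\,
\phi_\pi(|\V u-\tfrac12\V Q|)\,\phi_\pi(|\V u+\tfrac12\V Q|)\,
\phi_H(|\V u+\tfrac12\V P|,|\V Q|).
\]
The reflection $\V u_\perp\to-\V u_\perp$ changes only the last factor. If
$\phi_H$ decreases with $q$, then $\langle\V u_\perp\cdot\V P\rangle\le0$. The
correction of order $v^2$ therefore raises ${\cal R}$ above four at every $P$.

For $\phi_\pi=e^{-k^2/2\beta^2}$ and $\phi_H=e^{-q^2/2\beta_H^2}F(|\V Q|)$,
the vector $\V u$ is Gaussian and independent of $\V Q$. Its mean is
$-\kappa\V P/2$ and its variance per component is $\kappa\beta_H^2$, where
$\kappa=\beta^2/(\beta^2+2\beta_H^2)$. Hence
\begin{equation}
\frac{I_f}{I_b}=1-\frac{\kappa\,[12\beta_H^2+(6+\kappa)P^2]}{24m^2}+O(v^4).
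\end{equation}
At this order the recoil strengthens the effect found at threshold.

\section{Summary and Outlook}

We have reduced the threshold spin traces of the relativistic constituent
gluon model to the elementary kernels of Table~\ref{tab}. The reduction works
because the created pair is the mirror image of the initial pair.

Two conclusions follow. First, we know which non-relativistic relations among
these amplitudes are exact. They are the spin singlet rule and the single sum
rule $I_b+I_0=I_f+I_v$. Second, relativity changes the decays of the $\pi_1$
in a definite direction. The inequality $I_f<I_b$ holds for all positive radial
functions. Under conditions (i) and (ii) the $b_1\pi:f_1\pi$ ratio is strictly
larger than four, and Eqs.~(\ref{RX}) and (\ref{quant}) give its size.

This is the direction indicated by the recent lattice
calculations~\cite{Woss,Liang}, but we do not claim to reproduce them. The
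zero momentum transition amplitudes of Ref.~\cite{Liang} have a ratio of about
$6.2$, where factorization gives $2$. In Eq.~(\ref{RX}) that would need
$X\approx0.8$, which requires very light quarks. Constituent quarks with
$q\approx m$ have $\delta\approx0.3$, for which Eq.~(\ref{quant}) gives only
${\cal R}\ge5.0$. The lattice $f_1\pi$ amplitude also contains a disconnected
diagram that the model omits. A lattice comparison of the connected threshold
amplitudes in the first four channels of Table~\ref{tab} would test
Eq.~(\ref{sum}) without adjustable parameters.

Our results concern a model with valence wave functions, a $Q\bar Q$ pion and
a single gluon vertex, and they are not theorems of QCD. They assume radial
functions common to each multiplet. Condition (ii) fails for Gaussians if the
pion is broader in momentum than the $P$-wave meson, and in that case we have
proved only Eq.~(\ref{sum}). Finally, the physical decay momentum is comparable
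to $m$. Whether ${\cal R}>4$ holds to all orders away from threshold remains
open.

\section{Appendix}

\subsection{Boosted spinors}

The boost from the pair frame is represented by
\[
S\propto\begin{pmatrix}1&\bs\cdot\bx_U\\ \bs\cdot\bx_U&1\end{pmatrix}.
\]
Applying $S^{-1}$, which has $\bx_U$ reversed, to the spinors
(\ref{spinors}) gives the standard relations
\begin{equation}
u(\V p)=S\,u(\V p^*)\,D(U,p),\quad v(\V l)=S\,v(\V l^*)\,D(U,l).
\label{boost}
\end{equation}
Here stars denote pair frame momenta, and the spinors are normalized to
$u^\dagger u=v^\dagger v=2E$. Any invariant bilinear $\bar u\Gamma v$ thus has
the form (\ref{pair}), with $\Sigma$ its value in the pair frame. Since
$\bar u(\V p)\gamma_5v(\V l)\propto D(p,l)$, the choice $\Gamma=\gamma_5$ gives
$D(p,U)D(U,l)=D(p,l)$.

For the vertex, put $y_i=q/(E_i^*+m_i)$ and $y=y_ry_k$. In the frame $G$ the
current equals $[(E_r^*+m_r)(E_k^*+m_k)]^{1/2}$ times
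\[
\bs\cdot\be-y\,(\bs\cdot\U q)(\bs\cdot\be)(\bs\cdot\U q)
=(1+y)\,\bs\cdot\be',
\]
with $\delta=2y/(1+y)$. Write $y_i=\tanh(\rho_i/2)$, so that
$m_i=q/\sinh\rho_i$ and $E_i^*=q\coth\rho_i$. The addition formulae give
\begin{gather*}
\frac{1-y}{1+y}=\frac{m_r+m_k}{M},\\
(E_r^*+m_r)(E_k^*+m_k)(1+y)^2=M^2-(m_r-m_k)^2 .
\end{gather*}
Dividing the current by $2\sqrt{E_rE_k}$ yields
Eqs.~(\ref{vertex})--(\ref{K}).

The rotation $O$ relates two rest frames of the antiquark. One is reached by a
pure boost from the hybrid frame, and the other by a pure boost from the pair
frame. In the first, the four-velocity of the hybrid has spatial part
$-\V l/m_l$, so in the second it has spatial part $-O\V l/m_l$. In the pair
frame this four-velocity is $(\cosh\eta,-\sinh\eta\,\U z)$. Boosting it along
$\U q$ with Lorentz factor $E_l^*/m_l$ gives Eq.~(\ref{Ol}).

\subsection{Spin and isospin sums}

With $\Sigma_A=1$, the ratio ${\cal S}/K$ in Eq.~(\ref{master}) is
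\begin{center}
\begin{tabular}{ll}
$\V h\cdot\be'$ & for $\Sigma_H=\bs\cdot\V h$, $\Sigma_B=1$,\\
$O\V s\cdot\be'$ & for $\Sigma_H=1$, $\Sigma_B=\bs\cdot\V s$,\\
$i\,\V h\cdot(O\V s\times\be')$ & for $\Sigma_H=\bs\cdot\V h$,
$\Sigma_B=\bs\cdot\V s$.
\end{tabular}
\end{center}
The threshold amplitude is rotationally invariant, so it equals its average
over equal initial and final polarizations.

There are two gluon polarizations. For $\be=\U y$ we have $\V g=-\U x$ and
$\be'=\U y$. For $\be=\U x$ we have $\V g=\U y$ and
$\be'=\V t=\U x-\delta\sin\theta\,\U q$. If $\U n$ lies in the $xz$ plane at
polar angle $\gamma$, then $\V t\cdot(\U y\times\U n)=T(\gamma)$. The channels
containing a singlet give
\begin{align*}
\alpha_b&=\textstyle\sum_{\be}\be'\cdot(\V g\times\U l)=\cos\chi+T(\chi),\\
\alpha_v&=\textstyle\sum_{\be}\be'\cdot O(\V g\times\U l)=\cos\chi+T(\psi).
\end{align*}
For two triplets we need three contractions. With $\omega=\psi-\chi$ the angle
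of $O$, and $\V e$ running over an orthonormal basis, they are
\begin{align*}
c_0&=\textstyle\sum_{\be}\V g\cdot(O\U l\times\be')=\cos\psi+T(\psi),\\
c_1&=\textstyle\sum_{\be,\V e}(\V g\cdot\U l)\,\V e\cdot(O\V e\times\be')
=-2\sin\chi\sin\omega,\\
c_2&=\textstyle\sum_{\be}\U l\cdot(O\V g\times\be')
=-\cos(\chi-\omega)-T(\chi).
\end{align*}
The terms $T$ come from $\be=\U x$ and the others from $\be=\U y$. The
projectors on $J=0,1,2$ give
\begin{align*}
c_0/3&=\alpha_0/3,\\
(c_1-c_2)/2&=\alpha_f/2,\\
(c_1+c_2)/2-c_0/3&=-5\alpha_2/6 .
\end{align*}
For any $\V t$ in the $xz$ plane, $\be=\U x$ contributes
$\V t\cdot(\U y\times\U l)$ to both $\alpha_b$ and $\alpha_f$.

We divide by $2J+1$, and include the factor $1/\sqrt2$ from $t_1$ in the
channels $b$ and $v$. The coefficients of
$\alpha_b,\alpha_f,\alpha_v,\alpha_0,\alpha_2$ then have magnitudes
$(\sqrt2,1,\sqrt2,2,1)/6$.

The diagram in which the pion takes the initial antiquark is the charge
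conjugate of the one computed. The flavor factor is therefore
${\rm Tr}(\tau^a\tau^c\tau^b)+C_HC_\pi C_B\,{\rm Tr}(\tau^a\tau^b\tau^c)$,
where $a,b,c$ label the hybrid, $B$ and the pion, and $\tau^b\to1$ for an
isoscalar $B$. Its square summed over final charges is $32$ for $b_1\pi$ and
$a_1\pi$, and $16$ for $f_J\pi$. This gives the $n_i$ of Table~\ref{tab}.

\subsection{Expansion at non-zero momentum}

We use $D(a,b)\simeq1-i\bs\cdot(\bx_a\times\bx_b)$. A quark has
$\bx=\V k/2m$, and the frames of $B$, of the created pair and of the initial
pair have $\bx=-\V P/4m$, $\V Q/4m$ and $-\V Q/4m$. Equations~(\ref{trace})
and (\ref{vertex}) give ${\cal S}=\frac12K\,{\rm Tr}\,[\Sigma_BN]$, where
\begin{gather*}
N=(1+i\bs\cdot\V A)\,\bs\cdot\be'\,(1+i\bs\cdot\V B)\,\bs\cdot\V h\,
(1+i\bs\cdot\V C),\\
8m^2\V A=\V P\times(\V b+\tfrac12\V Q)-\V b\times\V Q,\\
8m^2\V B=\V P\times(3\V Q-2\V b),\\
8m^2\V C=\V P\times(\V b+\tfrac12\V Q)+\V b\times\V Q .
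\end{gather*}
Write $N=N_0+i\bs\cdot\V N_1$ and $\V Z=\V B-\V A-\V C$. To order $v^2$,
\begin{align*}
N_0&=\be'\cdot\V h+\V Z\cdot(\be\times\V h),\\
\V N_1&=\be'\times\V h+(\V C-\V A)\times(\be\times\V h)-\V Z\,(\be\cdot\V h)\\
&\quad+\be\,(\V B\cdot\V h)+\V h\,(\be\cdot\V B).
\end{align*}

We reverse the signs of both $\V g$ and the $P$-wave vector, so that they
become $\U Q\times\be$ and $\V b$. The $S$-wave kernels are
$\sum_{\be}N_0$ with $\V h=\V g\times\V b$, and
$\sum_{\be,\V e}(\V b\times\V e)\cdot\V N_1$ with $\V h=\V g\times\V e$. The
first terms of $N_0$ and $\V N_1$ both give
$\sum_{\be}\be'\cdot(\V g\times\V b)$, for any vectors $\be'$ and $\V b$.
Corrections to these vectors, to $K$ and to the radial functions therefore
cancel in the ratio. The leading kernel is $2\V b\cdot\U Q$.

For the other terms we use
$\sum_{\be}(\V X\cdot\be)(\V Y\cdot\V g)=\U Q\cdot(\V X\times\V Y)$ and write
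$[\V X]=\U Q\cdot(\V b\times\V X)$. The correction to the $b_1$ kernel is
$[\V Z]$. The four corrections to the $f_1$ kernel are $[\V C-\V A]$,
$2[\V Z]$, $-[\V B]$ and $-2[\V B]$. The $b_1$ kernel thus exceeds the $f_1$
kernel by
\[
2[\V A+\V B]=\frac{(\V u\times\U Q)\cdot
\{(\V u-3\V P)\times\V Q+\V P\times\V u\}}{4m^2}.
\]
The radial weight is even under $\V Q\to-\V Q$ at fixed $\V u$. The even part
of this difference is $|\V Q|\,\V u_\perp\cdot(\V u_\perp-3\V P)/4m^2$, and
that of the leading kernel is $|\V Q|$. This gives Eq.~(\ref{finite}). At
$P=0$ it reduces to $1-X/2$, in agreement with the expansion of
Eq.~(\ref{four}).

\end{document}
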